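\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Rademacher Sums Beyond One Standard Deviation:\\ A Short Proof Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=\sum_i a_i\eps_i$, where the $\eps_i$ are independent uniform signs and $\sum_i a_i^2=1$. Dvo\v{r}\'ak and Klein proved that $\Pr[X\ge 1]\ge 6/64$. Their proof is computer-assisted, as is the later proof of the optimal bound $7/64$ by Hollom and Portier. We give a short, self-contained proof of the Dvo\v{r}\'ak--Klein theorem that can be checked by hand. It combines induction on the number of weights with an explicit trigonometric polynomial of degree six.
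\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{Rademacher sum} is a random variable $X=\sum_{i=1}^n a_i\eps_i$, where the weights $a_i$ are real and the signs $\eps_i\in\{-1,1\}$ are independent and uniform. How likely is such a sum to reach its standard deviation? This threshold is critical: below it the Paley--Zygmund inequality applies, and above it the probability can vanish.

Burkholder~\cite{Bur} showed that $\Pr[X\ge\sqrt{\Var(X)}]$ is at least a positive absolute constant. Hitczenko and Kwapie\'n~\cite{HK} obtained the constant $e^{-4}/8$ and conjectured that six equal weights, which give $7/64$, are the worst case. Oleszkiewicz~\cite{Ole} reached $1/20$, Dvo\v{r}\'ak and Klein~\cite{DK} reached $6/64$, and Hollom and Portier~\cite{HP} proved the conjecture.

To our knowledge, \cite{DK} and \cite{HP} contain the only proofs of the bound $6/64$. The proof in~\cite{DK} evaluates Prawitz's smoothing inequality~\cite{Pra} by numerical integration on a fine two-dimensional grid, and improves the resulting table by dynamic programming. The table is then used in further computer checks over meshes of weights. A separate argument, based on stopped random walks and a theorem of Erd\H{o}s~\cite{Erd}, deals with weights near $1/3$. The proof in~\cite{HP} uses a finer version of the same table and an automated search, which leaves eight families to be treated individually.

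\subsection{Our results}

We give a new proof of the main theorem of~\cite{DK}.

\begin{theorem}[Dvo\v{r}\'ak and Klein]\label{thm:main}
For every Rademacher sum $X$,
\[
\Pr\big[X\ge\sqrt{\Var(X)}\big]\ge\frac{6}{64}.
\]
\end{theorem}

The proof relies on no earlier result about Rademacher sums. Its only numerical input is about a dozen values of elementary functions, to at most four decimal places.

\subsection{Overview of techniques}

Normalize the variance to be $1$. We use two tools.

The first is \emph{pairing}. As in \cite{KK,DK,HP}, we condition on the signs of the first few weights. Given that one of two specified sign patterns occurs, $X$ is a constant $r$ plus a shorter Rademacher sum. If $r\ge1$, then $X\ge1$ with conditional probability at least $1/2$. This is the pairing lemma of~\cite{HP}, and it takes the place of the chain argument of~\cite{Erd,DK}. If $r<1$, we may still be able to apply Theorem~\ref{thm:main} itself to the shorter sum. Induction on the number of weights was used for upper tail bounds by Bentkus and Dzindzalieta~\cite{BD}, and in the `semi-inductive' part of Keller and Klein's solution of Tomaszewski's problem~\cite{KK}. Here it replaces all the stopped random walks of~\cite{DK}.

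The second tool is a \emph{trigonometric majorant} of the indicator of $[-1,1]$. Such majorants are classical (see~\cite{Vaa}), and ours comes from Hermite interpolation, as in the Chebyshev--Markov--Stieltjes inequalities. It plays the role that Prawitz's inequality plays in \cite{KK,DK,HP}. The difference is that it involves only six values of the characteristic function and is applied only once, to $X$ itself. When pairing does not apply, enough variance lies in small weights for crude bounds on these six values to suffice.

\subsection{Difficult cases}

As noted in~\cite{DK}, the sums with one, four and nine equal weights have $\Pr[X>1]$ equal to $0$, $1/16$ and $23/256$, all less than $6/64$. No continuous majorant can handle them. With the weights in decreasing order, we remove large neighbourhoods of these three sums by the conditions
\[
a_1\ge 3/4,\qquad a_2+a_3+a_4\ge1,\qquad a_4+a_8\ge 1/2,
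\]
respectively. In the last two cases, pairs with $r\ge1$ account for $1/16$ and $23/256$, and the induction hypothesis supplies the missing probability.

\subsection{Organization}

Section~\ref{sec:def} sets up the notation and the induction. Section~\ref{sec:tools} contains four short lemmas, from which Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:end} comments on the constant.

\section{Background and definitions}\label{sec:def}

We argue by induction on the number $n$ of nonzero weights. The theorem is trivial for $n\le1$. From now on, fix $X$ with $n\ge2$ and \emph{assume that Theorem~\ref{thm:main} holds for all sums with fewer than $n$ nonzero weights}. We may suppose that
\[
a_1\ge a_2\ge\dots\ge a_n>0,\qquad \sum_i a_i^2=1,
\]
and we set $a_i=0$ for $i>n$. We must show that $\Pr[X\ge1]\ge3/32$. By symmetry, this is equivalent to $\Pr[|X|<1]\le13/16$.

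Write $[k]=\{1,\dots,k\}$ and
\[
a(S)=\sum_{i\in S}a_i,\qquad \sigma_k^2=\sum_{i>k}a_i^2,\qquad
\varphi_j=\E\cos\frac{j\pi X}{2}=\prod_i\cos\frac{j\pi a_i}{2}.
\]
We also put $Q=e^{-\pi^2/8}$ and record that
\begin{equation}\label{eq:values}
\begin{aligned}
Q&<0.2913, &\qquad Q^{5/9}&<0.504, &\qquad Q^{3/4}&<0.397,\\
Q^{7/4}&<0.116, & Q^{20/9}&<0.065, & Q^{9/4}&<1/16.
\end{aligned}
\end{equation}

\section{Tools}\label{sec:tools}

\subsection{Pairing}

Fix $k\ge2$. For $S\subseteq[k]$, let $p(S)$ be the probability that $X\ge1$, conditioned on $\{i\in[k]:\eps_i=-1\}=S$. Then
\[
\Pr[X\ge1]=2^{-k}\sum_{S\subseteq[k]}p(S).
\]
A \emph{pair} $S|T$ consists of two disjoint subsets of $[k]$. Its \emph{centre} is $r=a([k]\setminus(S\cup T))$, and its \emph{value} is $p(S)+p(T)$. We write sets as strings of digits, so that $2|34$ means $\{2\}|\{3,4\}$.

\begin{lemma}\label{lem:pair}
Let $S|T$ be a pair with centre $r$, and let $d=a(T)-a(S)$.
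\begin{enumerate}
\item[(a)] If $r\ge1$, then the value of the pair is at least $1$.
\item[(b)] If $d^2+\sigma_k^2\ge(1-r)^2$, then the value of the pair is at least $3/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the two sign patterns, $\sum_{i\le k}a_i\eps_i$ equals $r+d$ and $r-d$. Hence the value is $2\Pr[W\ge1-r]$, where $W=d\eps_k+\sum_{i>k}a_i\eps_i$. Part (a) follows from the symmetry of $W$. Part (b) follows from the induction hypothesis, since $W$ has fewer than $n$ nonzero weights and has variance $d^2+\sigma_k^2$.
\end{proof}

\subsection{The variance of the small weights}

\begin{lemma}\label{lem:var}
Suppose that $a_1+a_2<1$ and $a_1+a_3+a_5<1$. Then
\[
\sigma_7^2\ge a_5(1-a_5)\qquad\text{and}\qquad \sigma_8^2\ge(1-a_1-a_2)^2.
\]
\end{lemma}

\begin{proof}
Put $u=a_5<1/3$ and $\eta=1-a_1-a_2>0$. If $u\le x\le y$, then $x^2\le(u+y)x-uy$. So three numbers in $[u,y]$ with sum at most $1$ have sum of squares at most $u+y(1-3u)$. Apply this to $(a_1,a_3,u)$ with $y=a_1$, and to $(a_2,a_4,u)$ with $y=a_2$. Adding the results gives
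\[
1-\sigma_4^2+2u^2\le 2u+(1-\eta)(1-3u),
\qquad\text{that is,}\qquad
\sigma_4^2\ge u+2u^2+\eta(1-3u).
\]
Therefore $\sigma_7^2\ge\sigma_4^2-3u^2\ge u(1-u)$, and
\[
\sigma_8^2-\eta^2\ge u-2u^2+\eta(1-3u)-\eta^2=(\eta+u)(a_1+a_2-2u)\ge0.\qedhere
\]
\end{proof}

\subsection{A trigonometric majorant}

\begin{lemma}\label{lem:trig}
We have
\[
\Pr[|X|<1]\le\frac58+\frac{1+\sqrt2}{4}\varphi_1-\frac{3}{16}\varphi_2-\frac{3\sqrt2-2}{16}\varphi_3
+\frac{2\varphi_4+(2-\sqrt2)\varphi_5-\varphi_6}{16}.
\]
\end{lemma}

\begin{proof}
Consider the polynomial
\begin{align*}
P(v)&=2+3v-v^3+(v^2-1)^2\big(2-v^2+(\sqrt2-1)v\big)\\
&=4+v(\sqrt2-v)(v-1)^2\big(v^2+3v+1+\sqrt2\big)\\
&=(\sqrt2+v)(v+1)^2\big(2\sqrt2-(1+3\sqrt2)v+(1+2\sqrt2)v^2-v^3\big).
\end{align*}
The second form shows that $P\ge4$ on $[0,\sqrt2]$, and the third that $P\ge0$ on $[-\sqrt2,0]$. Thus $K(x)=\frac14P\big(\sqrt2\cos\frac{\pi x}{2}\big)$ is nonnegative everywhere and at least $1$ on $[-1,1]$, so $\Pr[|X|<1]\le\E K(X)$. Substitute $v=\sqrt2\cos z$, where $z=\pi x/2$, into the first form. Since $v^2-1=\cos2z$, this gives
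\[
16K(x)=10+4(1+\sqrt2)\cos z-3\cos2z-(3\sqrt2-2)\cos3z+2\cos4z+(2-\sqrt2)\cos5z-\cos6z.
\]
Now take expectations.
\end{proof}

\subsection{Products of cosines}

The bounds in this subsection are standard; compare \cite[Section~4]{KK}. Since $\tan y\ge y$ on $[0,\pi/2)$, the function $e^{y^2/2}\cos y$ decreases on $[0,\pi/2]$. In particular,
\begin{equation}\label{eq:cos}
0\le\cos y\le e^{-y^2/2}\qquad(0\le y\le\pi/2).
\end{equation}
For $0<\theta\le\pi$, define $M(\theta)=\max(e^{-\theta^2/2},-\cos\theta)\le1$.

\begin{lemma}\label{lem:cos}
Let $\lambda,b>0$ with $\lambda b\le\pi$. If $a_{k+1}\le b$ and $\sigma_k^2\ge mb^2$, then
\[
\prod_{i>k}|\cos\lambda a_i|\le M(\lambda b)^m.
\]
\end{lemma}

\begin{proof}
Put $\theta=\lambda b$. It suffices to show that $|\cos y|\le M(\theta)^{y^2/\theta^2}$ for $0\le y\le\theta$. If $y\le\pi/2$, this follows from~\eqref{eq:cos}. Otherwise, $|\cos y|\le-\cos\theta\le M(\theta)\le M(\theta)^{y^2/\theta^2}$.
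\end{proof}

\section{Proof of $\Pr[X\ge1]\ge3/32$}\label{sec:proof}

In each case we assume that none of the previous cases holds. Whenever we add the values of several pairs, no set occurs twice among them.

\subsection{Case $a_1+a_2\ge1$}

With probability at least $1/8$, we have $\eps_1=\eps_2=1$ and $\sum_{i>2}a_i\eps_i\ge0$, and then $X\ge1$.

\subsection{Case $a_1+a_3+a_5\ge1$}\label{case:135}

Take $k=5$. The pairs $\emptyset|45$, $2|4$ and $3|5$ have centres at least $1$. By Lemma~\ref{lem:pair}(a), $\Pr[X\ge1]\ge3/32$.

\subsection{Case $a_2+a_3+a_4\ge1$}

Take $k=4$. The pair $\emptyset|1$ has centre at least $1$. The three pairs $2|34$, $3|24$ and $4|23$ have centre $a_1$. If $i|jl$ is one of these three, then
\[
a_ja_l-a_i(a_j+a_l)\ge(a_2-a_j)(a_2-a_l)-a_2^2\ge-a_2^2\ge-a_1(1-a_1),
\]
because $a_2\le a_1$ and $a_2\le 1-a_1$. Consequently
\[
(a_j+a_l-a_i)^2+\sigma_4^2=1-a_1^2+2\big(a_ja_l-a_i(a_j+a_l)\big)\ge(1-a_1)^2,
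\]
and Lemma~\ref{lem:pair}(b) applies. Hence $\Pr[X\ge1]\ge\frac1{16}\big(1+3\cdot\frac3{16}\big)>\frac3{32}$.

\subsection{Case $a_4+a_8\ge1/2$}

Take $k=8$ and consider the following $23$ pairs:
\[
\begin{array}{cccccccc}
1|256&2|156&3|178&4|278&5|126&6|125&7|128&8|127\\
15|26&16|25&17|28&18|27&35|46&36|45&37|48&38|47\\
12|56&13|57&14|58&23|67&24|68&34|78&\emptyset|5678.&
\end{array}
\]
Each pair omits four indices, at least two of which lie in $[4]$. Its centre is therefore at least $2a_4+2a_8\ge1$.

No three-element subset of $\{3,\dots,8\}$ appears in this list. These twenty sets form ten complementary pairs, each with centre $a_1+a_2$. By Lemma~\ref{lem:var}, they all satisfy the condition of Lemma~\ref{lem:pair}(b). Hence $\Pr[X\ge1]\ge\frac1{256}\big(23+10\cdot\frac3{16}\big)>\frac3{32}$.

\subsection{Case $a_1\ge3/4$}

Let $t=1-a_1>0$ and $Y=\sum_{i>1}a_i\eps_i$. The weights of $Y$ are less than $t$, and $\Var(Y)=t(1+a_1)\ge7t^2$. The function $(1+\sqrt2\cos z)^2=2+2\sqrt2\cos z+\cos2z$ is nonnegative, and is at least $4$ for $|z|\le\pi/4$. Taking $z=\pi Y/(4t)$ and using \eqref{eq:cos} and \eqref{eq:values}, we get
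\[
\Pr[|Y|<t]\le\frac{2+2\sqrt2\,Q^{7/4}+Q^7}{4}<\frac58.
\]
Hence $\Pr[X\ge1]\ge\frac12\Pr[Y\ge t]=\frac14\Pr[|Y|\ge t]>\frac3{32}$.

\subsection{The remaining case}

We now have
\[
a_1<\tfrac34,\qquad a_1+a_2<1,\qquad a_1+a_3+a_5<1,\qquad a_2+a_3+a_4<1,\qquad a_4+a_8<\tfrac12.
\]
In particular, $a_2<1/2$ and $a_4<1/3$. Let $s=\min(a_1,1-a_1)$, so that $a_2\le s$ and $a_2^2+a_3^2+a_4^2\le a_2(a_2+a_3+a_4)\le s$. Then
\begin{equation}\label{eq:sigmas}
\sigma_2^2\ge1-a_1^2-s^2\ge\tfrac38,\qquad
\sigma_3^2\ge1-a_1^2-2s^2\ge\tfrac14,\qquad
\sigma_4^2\ge1-a_1^2-s\ge\tfrac3{16}.
\end{equation}
Indeed, the middle expressions are concave in $a_1$ on $[0,\frac12]$ and on $[\frac12,\frac34]$, so it is enough to check $a_1=0,\frac12,\frac34$. We bound the terms of Lemma~\ref{lem:trig} in three groups.

\begin{claim}\label{cl:low}
$\frac{1+\sqrt2}{4}\varphi_1-\frac3{16}\varphi_2<0.176$.
\end{claim}

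\begin{proof}
Note that $(1+\sqrt2)/4<0.604$. If $a_1\le1/2$, then $\varphi_1\le Q$ and $\varphi_2\ge0$ by~\eqref{eq:cos}, and $0.604\,Q<0.176$. If $a_1>1/2$, we apply~\eqref{eq:cos} to the other weights and obtain
\[
\varphi_1\le Q^{1-a_1^2}\cos\frac{\pi a_1}{2},\qquad -\varphi_2\le Q^{4(1-a_1^2)}\,|\cos\pi a_1|.
\]
The first bound decreases with $a_1$ and the second increases. By~\eqref{eq:values}, the expression in the claim is therefore at most
\begin{align*}
0.604\cdot\frac{Q^{3/4}}{\sqrt2}+\frac3{16}\cdot\frac{Q^{20/9}}{2}&<0.176\qquad\text{if }a_1\in[\tfrac12,\tfrac23],\\
0.604\cdot\frac{Q^{5/9}}{2}+\frac3{16}\cdot\frac{Q^{7/4}}{\sqrt2}&<0.168\qquad\text{if }a_1\in[\tfrac23,\tfrac34].\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{cl:mid}
$|\varphi_3|<1/32$.
\end{claim}

\begin{proof}
If $a_3\le1/3$, then \eqref{eq:cos} and \eqref{eq:sigmas} give $|\varphi_3|\le Q^{9\sigma_2^2}\le (Q^{9/4})^{3/2}<1/64$. Otherwise $a_2,a_3\in(\frac13,\frac12)$, so each of them contributes a factor at most $1/\sqrt2$ to $|\varphi_3|$. Since $a_4<1/3$, we get $|\varphi_3|\le\frac12Q^{9\sigma_3^2}\le\frac12Q^{9/4}<1/32$.
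\end{proof}

\begin{claim}\label{cl:high}
$2|\varphi_4|+(2-\sqrt2)|\varphi_5|+|\varphi_6|<0.11$.
\end{claim}

\begin{proof}
We use $0.3<\cos(2\pi/5)<0.31$ and $\cos(3\pi/8)<0.39$.

\medskip\noindent\emph{Subcase $a_8\le1/5$.}
Lemma~\ref{lem:cos} applies with $b=1/5$ and $m=4$. Indeed, if $a_5\le1/5$, take $k=4$ and use $\sigma_4^2\ge3/16>4/25$. If $1/5<a_5<1/3$, take $k=7$ and use $\sigma_7^2\ge a_5(1-a_5)>4/25$, from Lemma~\ref{lem:var}. We obtain
\[
|\varphi_4|\le e^{-8\pi^2/25}<0.043,\qquad |\varphi_5|\le Q^4<0.008,\qquad |\varphi_6|\le\cos^4(2\pi/5)<0.01,
\]
and the claim follows.

\medskip\noindent\emph{Subcase $a_8>1/5$.}
Put $b=a_8$. Then $b<1/4$ and
\[
\tfrac15<b\le a_i<\tfrac12-b<\tfrac3{10}\qquad(4\le i\le8).
\]
These five weights alone give $|\varphi_4|\le\cos^5(2\pi/5)<0.003$.

By Lemma~\ref{lem:var}, $\sigma_7^2\ge a_5(1-a_5)\ge b(1-b)\ge3b^2$, so Lemma~\ref{lem:cos} applies with $k=7$ and $m=3$. Each of $a_4,\dots,a_7$ contributes a factor at most $1/\sqrt2$ to $|\varphi_5|$, and $M(5\pi b/2)\le\max(Q,\cos(3\pi/8))<0.39$. Thus $|\varphi_5|\le\frac14\cdot0.39^3<0.015$.

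Finally, let $\theta=3\pi b\in(\frac{3\pi}5,\frac{3\pi}4)$. Then $-\cos\theta>0.3>Q>e^{-\theta^2/2}$, so $M(\theta)=|\cos\theta|$. For $4\le i\le7$ we have $3\pi a_i\in[\theta,\frac{3\pi}2-\theta]\subseteq[\frac\pi2,\pi]$, and so $|\cos3\pi a_i|\le\sin\theta$. Therefore
\[
|\varphi_6|\le|\cos\theta|^3\sin^4\theta\le\max_{0\le x\le1}x^{3/2}(1-x)^2=\Big(\frac37\Big)^{3/2}\Big(\frac47\Big)^2<0.092.
\]
The claim follows, since $2\cdot0.003+0.6\cdot0.015+0.092<0.11$.
\end{proof}

Substituting Claims \ref{cl:low}, \ref{cl:mid} and \ref{cl:high} into Lemma~\ref{lem:trig} gives
\[
\Pr[|X|<1]\le\frac58+0.176+\frac{3\sqrt2-2}{512}+\frac{0.11}{16}
<0.625+0.176+0.0044+0.0069<\frac{13}{16}.
\]
This completes the induction and the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion}\label{sec:end}

Our argument does not recover the optimal constant $7/64$ of Hollom and Portier. The count in Section~\ref{case:135} gives exactly $6/64$, and in the Gaussian limit Lemma~\ref{lem:trig} gives a lower bound of only about $0.100$. It would be interesting to know whether a sharper majorant, combined with more pairings, can give $7/64$ without a computer.

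\end{document}
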